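\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The vibrating piston problem]{Time-periodic entropy solutions and eventual periodicity for the vibrating piston problem in isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler equations in a semi-infinite tube driven by a piston that vibrates forever with small amplitude. The piston velocity has infinite total variation, infinitely many shocks form, and each of them sends waves back to the piston.

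We construct a global entropy solution in which these returning waves never steepen into shocks. Solutions of this kind depend Lipschitz continuously in $L^1$ on the piston velocity, uniformly in time and distance. For a periodic piston exactly one of them is time-periodic, and the flow started from rest converges to it at every station. Far from the piston the periodic flow is a sawtooth wave of amplitude of order $1/x$, as predicted in nonlinear acoustics.
\end{abstract}

\maketitle

\section{Introduction}

We consider an isentropic gas in a semi-infinite tube with a piston at its end. In the Lagrangian mass coordinate $x$, the velocity $u$ and the pressure $p$ satisfy
\begin{align}
\p_t v(p)-\p_x u=0,\quad \p_t u+\p_x p&=0, && x>0,\ t\in\R, \label{eq}\\
u(0,t)&=g(t), && t\in\R, \label{bc}\\
(u,p)&=0, && t\le 0. \label{ic}
\end{align}
The pressure and the specific volume $v$ are measured from their values at rest. The function $v$ is smooth, and in suitable units
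\[
v(0)=0,\qquad v'(0)=-1,\qquad k:=v''(0)>0 .
\]
This covers all polytropic gases.

A periodically moving piston is the basic radiation problem of nonlinear acoustics. According to the classical picture of Fay \cite{Fay} and Blackstock \cite{Bla}, the flow becomes periodic in time, steepens with distance, and ends as a sawtooth that has forgotten the amplitude of the piston. This picture is obtained from approximations in which waves run in one direction only. In the exact equations, a shock of varying strength sends a wave back to the piston, where it is reflected and alters all later shocks. The feedback is weak, but it acts for an infinite time. (For numerical evidence of departures from the classical picture at large amplitude, see Yano and Inoue \cite{YI}.) One is led to ask whether \eqref{eq}--\eqref{bc} has a time-periodic entropy solution, and whether the flow started from rest approaches it.

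The $BV$ theory of the piston problem is due to Nishida and Smoller \cite{NS} and Liu \cite{Liu}, and continuous dependence for $2\times2$ systems with boundary to Amadori and Colombo \cite{AC}. These works restrict the total variation of the boundary data, which is infinite for a periodic piston. Weak solutions can be obtained without this restriction for the isothermal gas \cite{Nis} or by compensated compactness \cite{Tak}, but those constructions do not address the two questions above. For the Cauchy problem with \emph{space}-periodic data, existence and decay were proved by Glimm and Lax \cite{GL}, and convergence to sawtooth profiles by Dafermos \cite{Daf}.

Inviscid flows with \emph{time}-periodic boundary data have mostly been studied on bounded intervals. There the solutions are smooth (H.~Yuan \cite{HY}, Qu \cite{Qu}) or contain a single transonic shock \cite{ZQY,QWYZ}. On a half-line, Y.~Yuan \cite{YY} treated convex scalar laws with an incoming boundary. Taking $x$ as the evolution variable then turns the problem into a periodic Cauchy problem and gives decay like $1/x$. For \eqref{eq} one family of waves runs towards the piston, so this reduction is not available. To our knowledge, both questions have remained open for gas dynamics.

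We answer them for small vibrations of any period. The proof keeps $x$ as the evolution variable, but lets it increase for one family and decrease for the other. It rests on two observations.

First, the returning waves never form shocks. Merging shocks reflect rarefactions. Compressions are reflected only when a shock absorbs a rarefaction, and these are too gentle to break before reaching the piston. As a result, \emph{both} Riemann invariants obey one-sided Lipschitz bounds in $t$.

Second, these bounds allow us to replace the nonlocal weights of the Liu--Yang functional \cite{LY} by explicit functions of $x$ and of the two states being compared. This yields a local differential inequality in which the total variation does not appear.

Section 2 states the results. Section 3 collects facts on shocks and defines approximate solutions. Existence, stability and the periodic problem are treated in Sections 4, 5 and 6.

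\section{Main results}

\textit{Notations.} We write $U=(u,p)$ and
\[
a(p,q)=\Big(-\frac{v(p)-v(q)}{p-q}\Big)^{1/2}=1-\frac k4(p+q)+O(p^2+q^2),\qquad a(p)=a(p,p).
\]
With $h(p)=\int_0^p a$, the Riemann invariants are $w=\frac12(u+h)$ and $z=\frac12(u-h)$. For smooth solutions, $w_x+aw_t=0$ (forward waves) and $z_x-az_t=0$ (backward waves). The \emph{slope} of a curve is $dt/dx$. The jump $[f]=f_+-f_-$ is the later value minus the earlier one at fixed $x$. An entropy solution is a weak solution with $(\frac12u^2+e)_t+(pu)_x\le0$, where $de=-p\,dv$. Throughout,
\[
r=r(x)=1+\e x,\qquad \beta=\tfrac1{10}.
\]

We assume that the velocity, acceleration and displacement of the piston are small: $g$ is Lipschitz and
\begin{equation}\label{G}
|g|\le\e,\qquad |g'|\le\e,\qquad \Big|\int_{t'}^{t''}g\,dt\Big|\le\e\quad\text{for all }t',t''. \tag{G}
\end{equation}
An entropy solution of \eqref{eq} is called \emph{outgoing}, with constant $K$, if in the sense of distributions
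\begin{equation}\label{out}
|w|+|z|\le K\e r^{-\beta},\qquad \p_tw\ge-K\e r^{-1},\qquad \p_tz\ge-K\e^2r^{-1-\beta}.
\end{equation}
Such a solution has traces on vertical and horizontal lines and contains no backward shocks (Lemma \ref{lem-bv}).

\subsection{Main results for general vibrations}

\begin{theorem}\label{thm-ex}
There are $K_0,\e_0>0$, depending only on $v$, with the following property. If $\e\le\e_0$, and $g$ satisfies \eqref{G} and vanishes for $t\le0$, then \eqref{eq}--\eqref{ic} has a global outgoing solution with constant $K_0$.
\end{theorem}

In the next two theorems we fix any $K\ge K_0$ and take $\e$ small depending only on $v$ and $K$. The constant $C$ also depends only on $v$ and $K$.

\begin{theorem}\label{thm-st}
Let $U_1,U_2$ be outgoing solutions of \eqref{eq}--\eqref{ic} with piston velocities $g_1,g_2$. Then for every $t>0$,
\[
\|(U_1-U_2)(\cdot,t)\|_{L^1(0,\infty)}+\sup_{x\ge0}\|(U_1-U_2)(x,\cdot)\|_{L^1(0,t)}\le C\|g_1-g_2\|_{L^1(0,t)} .
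\]
In particular, the outgoing solution is unique.
\end{theorem}

\subsection{Main result for periodic vibrations}

\begin{theorem}\label{thm-per}
Let $g_*$ be $T$-periodic and satisfy \eqref{G}.
\begin{enumerate}
\item[(i)] Problem \eqref{eq}--\eqref{bc} with $g=g_*$ has a $T$-periodic outgoing solution $U_*$. It is the only outgoing solution whose period is a multiple of $T$, and
\[
|U_*(x,t)|\le \frac{CT\e}{1+\e x}\le\frac{CT}{x}.
\]
\item[(ii)] Let $U$ be the solution of Theorem \ref{thm-ex} for a piston velocity $g$ with $g-g_*\in L^1(0,\infty)$. Then for every $x\ge0$,
\[
\int_0^\infty|U-U_*|(x,t)\,dt\le Cr^{\beta/2}\big(T+\|g-g_*\|_{L^1(0,\infty)}\big).
\]
In particular $U(x,\cdot+nT)\to U_*(x,\cdot)$ in $L^1(0,T)$ as $n\to\infty$.
\item[(iii)] There is a nonempty closed $T$-periodic set $\Sigma\subset\R$ such that
\[
\lim_{x\to\infty}x\,u_*(x,x+y)=\lim_{x\to\infty}x\,p_*(x,x+y)=\frac2k\big(\pi(y)-y\big)
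\]
at every $y$ that has a unique nearest point $\pi(y)$ in $\Sigma$. If $g_*\not\equiv0$, then $\Sigma\ne\R$.
\end{enumerate}
\end{theorem}

\begin{remark}
The limit in (iii) has one linear tooth over each gap of $\Sigma$, so the rate $1/x$ is sharp. When $\Sigma$ has one point per period, the limit is the classical sawtooth with peak $T/(kx)$.
\end{remark}

\begin{remark}
The threshold for $\e$ does not depend on $T$. Uniqueness is asserted only within the class \eqref{out}, whose first inequality serves as a radiation condition. We have not tried to optimize $\beta$.
\end{remark}

\section{Preliminaries and approximate solutions}

\subsection{Shocks}
At a jump of slope $s$, the Rankine--Hugoniot conditions read
\begin{equation}\label{RH}
[u]=s[p],\qquad [v]=-s[u],
\end{equation}
so $s=\pm a(p_-,p_+)$. The entropy inequality is equivalent to $[p]>0$. A forward shock ($s>0$) has strength $\sigma=[w]>0$, and Taylor expansion gives
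\begin{equation}\label{H}
[z]=\tfrac12\big(a(p_-,p_+)[p]-[h]\big)=\sigma^3H(U_-,\sigma),\qquad H\text{ smooth},\quad H(0,0)=\frac{k^2}{192}.
\end{equation}

\begin{lemma}\label{lem-bv}
An outgoing solution is $BV$ on bounded subsets of $\{x>0\}$, and $x\mapsto U(x,\cdot)$ is Lipschitz into $L^1_{\rm loc}(\R)$. Almost every jump is a forward shock.
\end{lemma}

\begin{proof}
By \eqref{out}, the variation of $U(x,\cdot)$ on unit intervals is uniformly bounded. The equations then control $\p_xU$. Since $u=w+z$ has no downward jumps in $t$, \eqref{RH} excludes shocks with $s<0$.
\end{proof}

\subsection{A front-tracking scheme}
We adapt wave-front tracking (see \cite{Bre}) to the expected structure of the solution. Fix a final time $\bar t$ and a small $\nu>0$, and put
\[
\ell=\nu^{1/2},\qquad\delta=\nu^{1/4}.
\]
The approximate solution is piecewise constant, vanishes for $t\le0$, and has $w\in\nu\mathbb Z$. It contains three kinds of fronts:
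\begin{itemize}
\item \emph{shocks}, with $[w]=\sigma>0$ and $[z]$ given by \eqref{H};
\item \emph{rarefactions}, with $[w]=-\nu$ and $[z]=0$;
\item \emph{backward fronts}, with $[w]=0$ and $[z]=\tau\neq0$. They are called \emph{positive} (expansive) or \emph{negative} (compressive) according to the sign of $\tau$.
\end{itemize}
The first two kinds are the forward fronts and have slope $a(p_-,p_+)$. Backward fronts have slope $-a(p_-,p_+)$. When a front is created we alter its slope by less than $\nu^2$, keeping it strictly between the characteristic slopes of its two states. In this way we arrange that all collisions are binary and that no two events are simultaneous. Two rarefactions never collide, and neither do two positive fronts.

Collisions are resolved as follows.
\begin{enumerate}
\item[(I1)] A forward and a backward front cross. The forward jump $[w]$ is unchanged. By \eqref{H}, $\tau$ is multiplied by $1+O(\sigma^3)$ at a shock, and it is unchanged at a rarefaction.
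\item[(I2)] Two backward fronts merge, and their values of $\tau$ add.
\item[(I3)] Two forward fronts merge, and their jumps $[w]$ add. The result is a shock or nothing. The remaining jump $\tau$ in $z$ leaves as a backward wave. If $\tau>0$, it is split into fronts of strength at most $\nu$.
\end{enumerate}
In (I3), for two shocks $\sigma,\sigma'$, the reflected strength is a smooth function that vanishes when $\sigma\sigma'=0$. Hence
\[
\tau=3\sigma\sigma'(\sigma+\sigma')\big(H(U_-,0)+O(\sigma+\sigma')\big)>0 .
\]
Negative fronts are therefore born only when a shock $\sigma$ absorbs a rarefaction, and then
\begin{equation}\label{birth}
|\tau|\le C\sigma^2\nu .
\end{equation}

Backward fronts disappear at $x=0$. Forward fronts are emitted there at the times $t_j=j\nu/(\Lambda\e)$, where the constant $\Lambda$ will be fixed in Lemma \ref{lem-piston}. Let $b_j=g(t_j)-z(0,t_j-)$.
\begin{itemize}
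\item If $w(0,t_j-)>b_j$, we emit one rarefaction.
\item If $w(0,t_j-)<b_j-\delta$, we emit a shock that raises $w$ into $(b_j-\nu,b_j]$.
\item Otherwise we emit nothing.
\end{itemize}
Finitely many fronts are emitted, so (I3) occurs finitely often, and hence so does (I2). Between such events, each forward front crosses each backward front at most once. The scheme is thus well defined as long as the states stay small. By induction over the events, $z\ge0$, and every value of $w$ is one taken at the piston.

\section{Existence of outgoing solutions}

In this section $U$ is the approximate solution, and $c,C$ depend only on $v$. The symbols $o(1)$ and $O_*(\cdot)$ refer to $\nu\to0$. They are uniform in space and time, but may depend on $\e$, $\bar t$ and the other fixed constants. All fronts lie in $x\le2\bar t$, where $r=O_*(1)$.

\subsection{A priori estimates}
Call a polygonal line \emph{falling} if $t$ is nondecreasing and $x$ is nonincreasing along it, and \emph{rising} if both are nondecreasing. For a falling line $\Gamma$, let $\mathcal R(\Gamma)$ be the total strength of the rarefactions crossing it. For a rising line, let $\mathcal N(\Gamma)$ be the total strength of the negative fronts crossing it. At a collision point we count the incoming fronts.

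Let $B\ge1$. We assume that, in a region $t<t^*\le\bar t$,
\begin{gather}
|w|\le B\e r^{-\beta},\qquad z\le\e^{3/2}r^{-2\beta},\label{A1}\\
\mathcal R(\Gamma)\le B\e\, r(x)^{-1}\ell,\qquad \mathcal N(\Gamma)\le\e^{3/2}r(x)^{-1-\beta}\ell \label{A2}
\end{gather}
for every $x\ge0$ and all lines $\Gamma\subset\{x'\ge x\}$ of length at most $\ell$.

\begin{proposition}\label{prop-ap}
If $\e$ is small depending on $B$, and $\nu$ is then small enough, \eqref{A1}--\eqref{A2} imply
\begin{gather*}
|w|\le C\e r^{-\beta},\qquad z\le CB^3\e^2r^{-2\beta},\\
\mathcal R(\Gamma)\le C\e r^{-1}\ell,\qquad \mathcal N(\Gamma)\le CB^3\e^2r^{-1-\beta}\ell .
\end{gather*}
\end{proposition}

The proposition is proved in Lemmas \ref{lem-sum}--\ref{lem-amp}, all of which assume its hypotheses. Note first that for $t'<t''$, \eqref{A2} gives
\begin{equation}\label{one}
\begin{aligned}
w(x,t')-w(x,t'')&\le B\e r^{-1}(t''-t'+\ell),\\
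z(x,t')-z(x,t'')&\le\e^{3/2}r^{-1-\beta}(t''-t'+\ell).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-sum}
\textup{(i)} Let $R\ge1$. The shocks crossing a falling line of length at most $CR/\e$ in $\{r\ge R/2\}$ have total strength at most $CB$. Along a falling line in $\{x'\ge x\}$ with slopes in $[-2,-\frac12]$,
\begin{equation}\label{cubes}
\sum\sigma^3\le CB^3\e^2r(x)^{-2\beta}.
\end{equation}
\textup{(ii)} The crossings \textup{(I1)} amplify a backward wave by a factor of at most $2$ in total. Positive fronts have strength at most $2\nu$, and negative fronts at most $\ell$.

\noindent\textup{(iii)} On each vertical line the variation of $U$ is $O_*(1)$, and the errors in \eqref{RH} and in the entropy inequality sum to $O_*(\nu)$.
\end{lemma}

\begin{proof}
Along a falling line, the increment of $w$ is the total strength of the shocks minus $\mathcal R$. This gives the first claim. Each shock in $\{r\ge R\}$ has $\sigma\le2B\e R^{-\beta}$, so summing over the zones $R\le r\le2R$, $R=2^jr(x)$, gives \eqref{cubes}. Part (ii) follows from \eqref{cubes} and \eqref{A2}.

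The variation bound follows from \eqref{A1} and \eqref{one}. The error at a front of strength $\rho$ is $O(\nu^2\rho)$ for a shock and $O(\rho^3+\nu^2\rho)$ otherwise, and in the latter case $\rho^2\le\nu$.
\end{proof}

\subsubsection*{Paths}
We trace approximate characteristics into the past, starting from points that are not on fronts.

A \emph{forward path} follows the slope $a(p)$ until it meets a rarefaction, and then follows that rarefaction to the piston. A \emph{backward path} follows the slope $-a(p)$ until it meets a positive front. It follows this front and its positive predecessors to their birth in (I3), resumes the slope $-a(p)$, and so on.

Characteristics traced into the past move away from compressive fronts of their own family. Hence a forward path does not touch a shock, and a backward path does not touch a negative front, except at a collision from which no such front emerges. It follows that $w$ is constant up to $\nu$ along a forward path. The slopes of the paths are $\pm a(p)+O(\nu)$, with $p$ taken on either side. Two paths of the same family that meet coincide from there on.

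\begin{lemma}\label{lem-path}
\textup{(i)} Between two points of a backward path, $z$ changes by at most $C\nu+C\sum\sigma^3$, the sum being over the shocks crossed. In particular $z\le CB^3\e^2r^{-2\beta}$.

\noindent\textup{(ii)} Let $\gamma_1\le\gamma_2$ be backward paths, written as $t=\gamma_i(x)$. Let $\Delta=\gamma_2-\gamma_1$, and let $z_i$ be the value of $z$ along $\gamma_i$, taken between the paths. For $x\le x'$,
\begin{equation}\label{gapb}
\frac{\Delta(x')+\ell}{r(x')}+\int_x^{x'}\frac{(z_2-z_1)_+}{r}\le C\,\frac{\Delta(x)+\ell}{r(x)} ,
\end{equation}
where $z_2-z_1$ is read as $0$ once the paths have met.

\noindent\textup{(iii)} Let $\gamma_1\le\gamma_2$ be forward paths from two points with abscissa $x$, at which $w=\xi_1$ and $w=\xi_2$. Then
\begin{equation}\label{gapf}
\Delta(0)\le C\Delta(x)+Cx(\xi_2-\xi_1)_++o(1).
\end{equation}
\end{lemma}

\begin{proof}
(i) Carry along the path a number that equals $z$ off the positive fronts and lies in $[z_-,z_+]$ on them. In a collision (I2) on the path, the outgoing interval $[z_-,z_+]$, possibly a point, is contained in that of the positive incoming front. The number therefore needs to be changed only where shocks are crossed, and there by $O(\sigma^3)$. The path ends in the gas at rest, so the bound on $z$ follows from \eqref{cubes}.

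(ii) Put $m=k/4+\sqrt\e$, and define
\[
M=\int_{\gamma_1}^{\gamma_2}(1+mp)\,dt,\qquad \Psi=a(p)(1+mp)+mu .
\]
Then $M$ is comparable to $\Delta$. By the second equation in \eqref{eq} and Lemma \ref{lem-sum}(iii),
\[
M'=\Psi|_{\gamma_1}-\Psi|_{\gamma_2}+O_*(\nu).
\]
We have $\p_w\Psi=2\sqrt\e+O(B\e)\in[0,3\sqrt\e]$ and $\p_z\Psi=k/2+O(B\e)$. Thus \eqref{one} gives
\[
M'\le CB\e^{3/2}r^{-1}(M+\ell)-c(z_2-z_1)_+ .
\]
Since $CB\e^{3/2}\le\e=r'$, we obtain $((M+\ell)/r)'\le-c(z_2-z_1)_+/r$.

(iii) By \eqref{one}, $-\Delta'\le C(\xi_2-\xi_1)_++C\e^{3/2}r^{-1-\beta}(\Delta+\ell)+C\nu$. The coefficient of $\Delta$ has integral $O(\sqrt\e)$, and Gronwall's lemma applies.
\end{proof}

\subsubsection*{The piston}

\begin{lemma}\label{lem-piston}
For a suitable $\Lambda$ depending only on $v$, we have $|w|\le2\e$ and $u(0,t)=g(t)+o(1)$. The number of emitted shocks is $O_*(1/\delta)$.
\end{lemma}

\begin{proof}
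The emission rule gives $|w|\le\sup|b_j|+\nu\le2\e$. The emitted rarefactions have total strength $O_*(1)$, and hence so do the emitted shocks. Each of the latter has strength at least $\delta/2$, which bounds their number.

We always have $w(0,t_j+)\ge b_j-\delta$, and $w(0,t_j+)\le b_j$ unless a rarefaction is emitted at $t_j$. By \eqref{G} and \eqref{one}, $b_j-b_i\le2\e(t_j-t_i)+o(1)$ for $i<j$. Considering the last shock emitted between $t'$ and $t''>t'$, if there is one, we find
\[
w(0,t'')-w(0,t')\le2\e(t''-t')+o(1).
\]
Apply \eqref{gapf} to the two sides of a shock at abscissa $x$. This yields $\sigma\le C\e x\sigma+o(1)$. So for a small $c_0>0$, all shocks in $x\le c_0/\e$ have strength $o(1)$.

By Lemmas \ref{lem-sum}(i) and \ref{lem-path}(i), $z$ is then constant up to $o(1)$ along backward paths in this strip. Now \eqref{gapb} on $[0,c_0/\e]$ gives
\begin{equation}\label{zup}
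z(0,t'')-z(0,t')\le C_1\e(t''-t')+o(1),
\end{equation}
with $C_1$ independent of $\Lambda$ and $B$. Set $\Lambda=C_1+1$. Given $j$, let $t_i\le t_j$ be the last grid time at which no rarefaction is emitted. By \eqref{G} and \eqref{zup},
\[
w(0,t_j+)\le b_i-\Lambda\e(t_j-t_i)\le b_j+o(1).
\]
Thus $w(0,t_j+)=b_j+o(1)$. Between grid times, $g$ and $z(0,\cdot)$ change by $o(1)$, by \eqref{one} and \eqref{zup}. Since $u=w+z$, the lemma follows.
\end{proof}

\subsubsection*{Rarefactions and reflected compressions}

\begin{lemma}\label{lem-rar}
$\mathcal R(\Gamma)\le C\e r^{-1}\ell$.
\end{lemma}

\begin{proof}
Consider two rarefactions emitted at times $\theta_1<\theta_2$, with no front emitted in between. Let $X_1(t)>X_2(t)$ be their positions, with $X_2=0$ before $\theta_2$, and let $D=X_1-X_2$. While both exist, only backward fronts lie between them, and for $t>\theta_2$
\[
\dot D\ge c\nu-C|z(X_1)-z(X_2)| .
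\]
By \eqref{A2}, the negative fronts crossing $X_1$ have total strength $O(\sqrt\e)$. Along $X_1$, $z$ changes only at backward fronts, so by \eqref{A1} the same bound holds for the positive ones. A backward wave that crosses $X_1$ at time $t$ leaves the strip within time $2D(t)$. Hence, for $\theta_2\le t'\le t$,
\[
D(t)\ge D(t')+c\nu(t-t')-C\sqrt\e\max_{[\theta_2,t]}D .
\]
Taking $t'$ at the maximum shows that this maximum is at most $2D(t)$. Now take $t'=\theta_2$, and use $D(\theta_2)\ge c\nu/\e$ and $X_1\le D+2(t-\theta_2)$. We obtain $D(t)\ge c\nu\,r(X_1(t))/\e$.

So if both fronts cross $\Gamma\subset\{x'\ge x\}$, the first of them after time $\theta_2$, the crossing points are at least $c\nu r(x)/\e$ apart. The same holds if the first crossing precedes $\theta_2$. Indeed, both points then have abscissa at most $2(\theta_2-\theta_1)$, and their values of $t-x$ differ by at least $(\theta_2-\theta_1)/2\ge c(\nu/\e+x)$.

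Two neighbours among the rarefactions crossing $\Gamma$ form a pair of this kind, unless a shock was emitted between them. By Lemma \ref{lem-piston},
\[
\mathcal R(\Gamma)\le C\e r^{-1}\ell+O_*(\nu/\delta),
\]
and $\nu/\delta=o(\ell)$.
\end{proof}

\begin{lemma}\label{lem-neg}
$\mathcal N(\Gamma)\le CB^3\e^2r^{-1-\beta}\ell$.
\end{lemma}

\begin{proof}
We may assume that the endpoints of $\Gamma$ are not on fronts, and that $x$ is the abscissa of the lower one. Draw the backward paths $\gamma_1\le\gamma_2$ from the endpoints. The negative predecessors of a negative front crossing $\Gamma$ cannot touch these paths. They are therefore born in the region $\Omega$ bounded by $\Gamma$, $\gamma_1$ and $\gamma_2$. By Lemma \ref{lem-sum}(ii), it suffices to sum \eqref{birth} over $\Omega$.

Let $R=2^jr(x)$. By \eqref{gapb}, the part of $\Omega$ where $R\le r\le2R$ lies within distance $d=C2^j\ell$ of $\gamma_1$. Extend $\gamma_1$ upwards from its endpoint by a vertical segment of length $C\ell$, cut off at $t^*$. It remains a falling line. All forward predecessors of a collision in this part of $\Omega$ cross the extended line within distance $Cd$ of the collision.

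Cover the relevant piece of the line by arcs $J$ of length $Cd$ with bounded overlap, so that all predecessors of each collision cross a single arc. Let $S(J)$ be the total strength of the shocks crossing $J$. In a collision assigned to $J$ we have $\sigma\le S(J)$ and $\sigma\le2B\e R^{-\beta}$. Each rarefaction is absorbed only once. By \eqref{A2} and Lemma \ref{lem-sum}(i), the zone contributes at most
\[
CB\e R^{-\beta}\sum_JS(J)\,\mathcal R(J)\le CB^3\e^2R^{-1-\beta}d=CB^3\e^2\,2^{-j\beta}r(x)^{-1-\beta}\ell .
\]
Summing over $j\ge0$ completes the proof.
\end{proof}

\subsubsection*{Decay of the amplitude}
Here we use the bound on the displacement of the piston. The argument is a version of Lax's comparison of a characteristic with a straight line \cite{Lax}.

\begin{lemma}\label{lem-amp}
$|w|\le C\e r^{-\beta}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-piston} we may assume $r=r(x)\ge2$. Let $\xi=w(x,t)$, let $0\le L\le x/2$, and put
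\[
Z=\sup_{x'\ge L}(z+w^2)\le CB^3\e^2r(L)^{-2\beta}.
\]
Consider the form $\omega=(u+p)\,dt-(u-v)\,dx$. By Lemma \ref{lem-sum}(iii), $d\omega$ has mass $o(1)$. On a curve of slope $s$,
\[
\omega=\big((s-1)(u+p)+p+v\big)\,dx .
\]
On the line of slope $1$ through $(x,t)$, the coefficient is $p+v\ge0$ by convexity. On the forward path from $(x,t)$ we have $u,p=\xi+O(Z+\nu)$ and $s-1=-\frac k2\xi+O(Z+\nu)$, so the coefficient is at most $-\frac k4\xi^2+CZ^2+o(1)$.

The two curves cut out on $x'=L$ an interval $I$ with $|I|\le C(|\xi|+Z)(x-L)+o(1)$. By Green's formula,
\[
\tfrac k4\xi^2(x-L)\le CZ^2(x-L)+\Big|\int_I(u+p)(L,\cdot)\Big|+o(1).
\]
Here $u+p=2u+O(Z)$. Integrating the first equation of \eqref{eq} over $(0,L)\times I$, and using \eqref{G} and Lemma \ref{lem-piston}, we get $|\int_Iu(L,\cdot)|\le\e+CB\e L+o(1)$. Therefore
\[
\xi^2\le C\,\frac{\e+B\e L}{x}+CB^6\e^4r(L)^{-4\beta}+o(1).
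\]
If $r\le\e^{-5}$, take $L=0$ and note that $\e\le r^{-2\beta}$. If $r>\e^{-5}$, choose $L$ with $r(L)=r^{1/2}$. The first term is then at most $CB\e r^{-1/2}\le CB\e^{5/2}r^{-2\beta}$. In both cases $\xi^2\le C\e^2r^{-2\beta}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Fix $B$ much larger than the constant $C$ of Proposition \ref{prop-ap}, and then take $\e$ small. Suppose that \eqref{A1}--\eqref{A2} hold for $t<t^*<\bar t$. Then the improved bounds hold there too.

At most one event occurs at $t^*$. It raises $z$ by $O(\sigma^3)$ at most, and creates a new value of $w$ only at the piston, where $|w|\le2\e$. It amplifies a negative front by a factor of at most $2$, and creates at most one rarefaction or negative front, of strength $O(\nu)=o(\ell)$. All other such fronts that cross a line of length $\ell$ just after $t^*$ come from a horizontal segment of length $3\ell$ just before $t^*$. Thus \eqref{A1}--\eqref{A2} persist beyond $t^*$, and so they hold up to $\bar t$.

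By Lemma \ref{lem-sum}(iii), the approximations have bounded variation in $t$ and are uniformly Lipschitz in $x$ with values in $L^1(0,\bar t)$. By Helly's theorem and a diagonal argument in $\bar t$, a subsequence converges in $L^1_{\rm loc}(\R)$ for every $x\ge0$. Lemmas \ref{lem-sum}(iii) and \ref{lem-piston} show that the limit is an entropy solution of \eqref{eq}--\eqref{ic}. Proposition \ref{prop-ap} gives \eqref{out} with $K_0=CB^3$.
\end{proof}

We shall also need to know that shocks persist.

\begin{lemma}\label{lem-persist}
Suppose that $g\le-\delta_0<0$ on a compact interval $I$, and that $K_0\e r(x)^{-\beta}<\delta_0$. Then, for the solution just constructed, $w(x,\cdot)$ has an upward jump of size at least $c|I|/x$ at some time in $I+[0,2x]$.
\end{lemma}

\begin{proof}
In the approximations, $w(0,\cdot)\le u(0,\cdot)\le-\delta_0+o(1)$ on $I$. So no forward path starting at abscissa $x$ reaches the piston during $I$. Hence there is a time in $I+[0,2x]$ such that the paths from just before and just after it end on opposite sides of $I$. By \eqref{gapf}, $w(x,\cdot)$ jumps there by at least $c|I|/x$. The jump survives in the limit because of \eqref{one}.
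\end{proof}

\section{Stability of outgoing solutions}

From now on $c,C$ may depend on $K$. Let $U_1,U_2$ be outgoing solutions with piston velocities $g_1,g_2$. We decompose their difference by means of the averaged sound speed, as in the approach of LeFloch \cite{LeF}. Set
\begin{gather*}
A=a(p_1,p_2),\qquad D=u_1-u_2,\qquad P=p_1-p_2,\\
F=A^{-1/2}D+A^{1/2}P,\qquad G=A^{-1/2}D-A^{1/2}P .
\end{gather*}
For $\theta\in\{0,1\}$, let
\[
b_\theta=\theta+r^{-\beta/2},\qquad E_\theta(t)=\int_0^\infty\big(b_\theta|F|+r^{\beta/2}|G|\big)(x,t)\,dx .
\]

\begin{proposition}\label{prop-st}
For $t'<t''$ and $x_0\ge0$,
\[
E_\theta(t'')+b_\theta(x_0)\int_{t'}^{t''}|U_1-U_2|(x_0,t)\,dt\le CE_\theta(t')+C\int_{t'}^{t''}|g_1-g_2|\,dt .
\]
If both solutions have period $t''-t'$, the inequality holds with both terms $E_\theta$ deleted.
\end{proposition}

Theorem \ref{thm-st} is the case $\theta=1$, $t'=0$.

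\subsection{Equations for the difference}
Define
\[
\cL_\pm f=\p_t(Af)\pm\p_xf,\qquad \p_\pm=A\p_t\pm\p_x,\qquad \alpha=\e r^{-\beta},\qquad\kappa=\e r^{-1}.
\]
Let $J$ be the union of the jump sets of $U_1$ and $U_2$. We use the chain rule for $BV$ functions \cite[Section 3.10]{AFP}. Off $J$, the derivatives are measures that obey the classical rules of calculus. On $J$, with slope $s$, we have $\cL_\pm f=[(A\mp s)f]\,dx_J$, where $dx_J$ is the measure $dx$ along $J$.

\emph{Off $J$.} The equations $D_x+(A^2P)_t=0$ and $P_x+D_t=0$ become
\begin{equation}\label{FG}
\cL_+F=\frac{G}{2A}\,\p_-A,\qquad \cL_-G=\frac{F}{2A}\,\p_+A .
\end{equation}
Write $A/a(p_1)=1+c_1P$ and $A/a(p_2)=1-c_2P$, where $c_1,c_2$ are close to $k/4$. From $\p_xp_i=-\p_tu_i$ we get
\[
\p_\pm p_i=\Big(\frac A{a(p_i)}\mp1\Big)\p_tw_i-\Big(\frac A{a(p_i)}\pm1\Big)\p_tz_i .
\]
Let $\mu_w=\sum_i|\p_tw_i|$ and $\mu_z=\sum_i|\p_tz_i|$, both restricted to the complement of $J$. Then
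\begin{align}
|\p_+A|&\le C(|P|\mu_w+\mu_z), & |\p_-A|&\le C(\mu_w+|P|\mu_z),\label{dA}\\
\p_+P&=P\sum_ic_i\p_tw_i+O(\mu_z), & \p_-P&=-P\sum_ic_i\p_tz_i+O(\mu_w).\label{dP}
\end{align}

\emph{On $J$.} Let $\sigma=[p_1]+[p_2]>0$, $\Phi=(A-s)F$ and $\Theta=(A+s)G$. By \eqref{RH}, the quantities $M=D-sP$ and $N=A^2P-sD$ do not jump. Since $\Phi=A^{1/2}M+A^{-1/2}N$ and $\Theta=A^{1/2}M-A^{-1/2}N$, we have
\begin{equation}\label{jump}
[\Phi]=\vartheta(\Theta_++\Theta_-),\quad[\Theta]=\vartheta(\Phi_++\Phi_-),\quad
\vartheta=\frac{\sqrt{A_+}-\sqrt{A_-}}{\sqrt{A_+}+\sqrt{A_-}}=O(\sigma).
\end{equation}
The function $a$ decreases in both arguments, so $A_+<A_-$. Let $J_c\subset J$ be the set where $A_+<s<A_-$. On $J\setminus J_c$, the two numbers $A_\pm-s$ do not have opposite signs.

At almost every point where both solutions jump, they do so with the same slope. The intervals $(p_{i-},p_{i+})$ then overlap, and so the point belongs to $J_c$. Where only $U_1$ jumps,
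\begin{equation}\label{As}
A_\pm-s=a(p_{1\pm},p_2)-a(p_{1\pm},p_{1\mp})=c_\pm P_\mp,\qquad c_\pm>0 .
\end{equation}

Writing $\langle f\rangle=|f_-|+|f_+|$, we introduce the measures
\begin{align*}
I_0&=\mathbf 1_{J_c}\langle\Phi\rangle\,dx_J,\\
I_1&=|G|\mu_w+\sigma\langle\Theta\rangle\,dx_J, & I_2&=|PG|\mu_z, & I_G&=I_1+I_2,\\
I_3&=|F|\mu_z, & I_4&=|PF|\mu_w+\sigma\langle\Phi\rangle\,dx_J, & I_F&=I_3+I_4 .
\end{align*}
The jump $[(A-s)|F|]$ equals $-\langle\Phi\rangle$ on $J_c$ and $\pm[|\Phi|]$ elsewhere, while $[(A+s)|G|]=[|\Theta|]$. Thus \eqref{FG}, \eqref{dA} and \eqref{jump} give
\begin{equation}\label{basic}
\big|\cL_+|F|+I_0\big|+|\cL_+F|\le C_0I_G,\qquad \big|\cL_-|G|\big|+|\cL_-G|\le C_0I_F .
\end{equation}

\subsection{Local correctors}
The one-sided bounds in \eqref{out} allow us to absorb $I_F$ and $I_G$ into small corrections of $|F|$ and $|G|$.

\begin{lemma}\label{lem-corr}
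There are functions $R_\pm$ of $(U_1,U_2)$ with $|R_+|\le C\alpha|F|$ and $|R_-|\le C\alpha|G|$ such that
\begin{align*}
\cL_+R_+&\ge2C_0I_F-C\alpha(\kappa|F|+I_0+I_G),\\
\cL_-R_-&\ge2C_0I_G-C\kappa|G|-C\alpha I_F .
\end{align*}
\end{lemma}

\begin{proof}
We claim that
\begin{align}
\cL_-\big((w_1+w_2)|G|\big)&\ge cI_1-C\kappa|G|-C\alpha I_F,\label{c1}\\
\cL_-(PG)&\ge cI_2-CI_1-C\kappa|G|-C\alpha I_F,\label{c2}\\
\cL_+\big((z_1+z_2)|F|\big)&\ge cI_3-C\alpha(I_4+\kappa|F|+I_0+I_G),\label{c3}\\
\cL_+(PF)&\ge cI_4-CI_3-C\alpha(\kappa|F|+I_0+I_G).\label{c4}
\end{align}
The lemma then follows with $R_+=C_2(PF+C_3(z_1+z_2)|F|)$ and $R_-=C_2(PG+C_3(w_1+w_2)|G|)$, for large constants $C_2,C_3$.

Let a bar denote the mean of the two traces. The measure $\cL_\pm(\phi f)-\bar\phi\,\cL_\pm f$ equals
\begin{equation}\label{prod}
f\,\p_\pm\phi\quad\text{off }J,\qquad[\phi]\,\overline{(A\mp s)f}\,dx_J\quad\text{on }J .
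\end{equation}
In all four cases $|\phi|\le C\alpha$, so by \eqref{basic} the term $\bar\phi\,\cL_\pm f$ is among the allowed errors. It remains to estimate \eqref{prod}.

Off $J$, \eqref{out} gives $\p_tw_i\ge|\p_tw_i|-C\kappa$ and $\p_tz_i\ge|\p_tz_i|-C\alpha\kappa$. Also,
\[
\p_-w_i=(A+a(p_i))\p_tw_i,\qquad \p_+z_i=(A+a(p_i))\p_tz_i .
\]
This proves \eqref{c1} and \eqref{c3} off $J$. Since $F-G=2A^{1/2}P$,
\begin{equation}\label{sign}
PF\le0\ \Longrightarrow\ |F|\le|G|,\qquad PG\ge0\ \Longrightarrow\ |G|\le|F| .
\end{equation}
Hence $PF\ge|PF|-2|P||G|$ and $-PG\ge|PG|-2|P||F|$. Together with \eqref{dP}, this proves \eqref{c2} and \eqref{c4} off $J$.

On $J$ we have $[w_1+w_2]\ge c\sigma$, $|[P]|\le\sigma$ and $|[z_1+z_2]|\le C\sigma^3$. These give \eqref{c1}, \eqref{c2} and \eqref{c3}. On $J_c$, \eqref{c4} holds because $\sigma\le C\alpha$.

On $J\setminus J_c$ only one solution jumps. As $PF$ is symmetric in the two solutions, we may assume that it is $U_1$. Then $[P]=\sigma$, and \eqref{As} gives $P_+P_-\ge0$ and $\Phi_\pm=c_\pm P_\mp F_\pm$. If $\Phi_\pm<0$, then $P_\pm F_\pm\le0$, and \eqref{sign} yields $|\Phi_\pm|\le C\alpha|\Theta_\pm|$. Therefore
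\[
[P]\bar\Phi\ge\tfrac12\sigma\langle\Phi\rangle-C\alpha\sigma\langle\Theta\rangle,
\]
which completes the proof of \eqref{c4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-st}]
By continuity we may assume $x_0>0$. Let $\chi(x)$ be smooth and nondecreasing, with $\chi(0)=0$ and $\chi=1$ for $x\ge x_0$. For a large constant $N_0$, set
\begin{gather*}
b=b_\theta+b_\theta(x_0)(1-\chi),\qquad n=N_0r^{\beta/2}+b_\theta(x_0)\chi,\\
f_+=b|F|-nR_+,\qquad f_-=n|G|-bR_- .
\end{gather*}
Each weight decreases in the direction in which its wave travels. We have $b_\theta\le b\le2b_\theta\le4$ and $n\alpha\le(N_0+2)\e r^{-\beta/2}$. So for small $\e$, the functions $f_+$ and $f_-$ are within a factor $2$ of $b|F|$ and $n|G|$.

Compute $\cL_+f_++\cL_-f_-$ using \eqref{basic} and Lemma \ref{lem-corr}. The measures $I_0$, $I_G$ and $I_F$ receive the coefficients
\[
-b+Cn\alpha,\qquad -C_0b+Cn\alpha,\qquad -C_0n+Cb\alpha,
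\]
all of which are negative. The remaining terms are at most
\[
(b'+Cn'\alpha+Cn\alpha\kappa)|F|+(-n'+C|b'|\alpha+Cb\kappa)|G| .
\]
Here $b'=-\frac\beta2\kappa r^{-\beta/2}-b_\theta(x_0)\chi'$ and $n'=\frac\beta2N_0\kappa r^{\beta/2}+b_\theta(x_0)\chi'$. Choosing first $N_0\ge16$ large and then $\e$ small, we obtain
\begin{equation}\label{local}
\p_t\big(A(f_++f_-)\big)+\p_x(f_+-f_-)\le-\tfrac12b_\theta(x_0)\chi'(|F|+|G|).
\end{equation}
At $x=0$,
\[
f_+-f_-\le8(|F|-|G|)\le8|F+G|\le C|g_1-g_2| .
\]
Moreover $|f_\pm|\le Cr^{-\beta/2}\to0$ as $x\to\infty$. Integrate \eqref{local} over $(0,X)\times(t',t'')$, let $X\to\infty$, and let $\chi'$ concentrate at $x_0$. In the periodic case, the integrals at $t'$ and $t''$ cancel for every $X$.
\end{proof}

\section{Time-periodic solutions}

\subsection{Existence and convergence}

\begin{proof}[Proof of Theorem \ref{thm-per}\textup{(i), (ii)}]
By \eqref{G}, $g_*$ has mean zero, so it vanishes at some $t_0\ge T$. The function $g_*\mathbf 1_{t>t_0}$ satisfies \eqref{G}. Let $V$ be the corresponding solution from Theorem \ref{thm-ex}. Theorem \ref{thm-st}, applied to $V$ and $V(\cdot,\cdot+T)$, gives
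\[
\sup_{x\ge0}\int_\R|V(x,t+T)-V(x,t)|\,dt\le C\e T .
\]
Hence $V(x,\cdot+nT)$ is a Cauchy sequence in $L^1_{\rm loc}(\R)$ for every $x\ge0$. Its limit $U_*$ is a $T$-periodic outgoing solution. It satisfies \eqref{bc}, because the Lipschitz bound of Lemma \ref{lem-bv} is uniform in $n$. Uniqueness follows from the periodic case of Proposition \ref{prop-st}.

For the decay we view $U_*$ as a periodic solution evolving in $x$, as in the scalar case \cite{YY}. By \eqref{eq}, the time averages of $u_*$ and $p_*$ do not depend on $x$, and by \eqref{out} they vanish. The one-sided bounds show that the variations of $w_*$ and $z_*$ over a period are at most $CT\e r^{-1}$ and $CT\e^2r^{-1-\beta}$. The average of $z_*$ equals that of $\frac12(p_*-h(p_*))=O(p_*^2)$. Therefore
\begin{equation}\label{dec}
|U_*|\le CT\e r^{-1},\qquad |z_*|+p_*^2\le CT\e^2r^{-1-\beta}.
\end{equation}
This proves (i).

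Now take $U_1=U_*$ and $U_2=U$. At $t=0$ we have $U=0$, so $|F|\le C|U_*|$ and $|G|\le C(|z_*|+p_*^2)$. By \eqref{dec}, $E_0(0)\le CT$. Proposition \ref{prop-st} with $\theta=0$ gives (ii).
\end{proof}

\subsection{The far field}

\begin{proof}[Proof of Theorem \ref{thm-per}\textup{(iii)}]
We drop the asterisk and use the coordinates $x\ge1$ and $y=t-x$. Constants may now depend on $\e$ and $T$.

\emph{Step 1. An approximate Hamilton--Jacobi equation.} Let $q=p-h(p)=O(p^2)$, and let $\bar q(x)$ be its average in $y$. In the new coordinates, \eqref{eq} gives
\[
\p_x(u+p)=\p_y(p+v),\qquad \p_xp=\p_y(q-2z).
\]
The variation of $q-2z$ over a period is $O(x^{-1-\beta})$, and $dq/dp=O(1/x)$. So $x\mapsto q(x,\cdot)\in L^1(0,T)$ has local Lipschitz constant $O(x^{-2-\beta})$.

Let $\psi_0$ be a $y$-periodic potential with $\p_y\psi_0=u+p$ and $\p_x\psi_0=p+v$, and set $\psi=\psi_0-\int_0^y(q-\bar q)\,dy'$. By \eqref{dec} and \eqref{out},
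\begin{equation}\label{HJ}
\psi_y=2w+\bar q,\qquad\psi_{yy}\ge-C/x,\qquad\psi_x=\tfrac k8\psi_y^2+O(x^{-2-\beta}).
\end{equation}

\emph{Step 2. The Hopf--Lax formula.} For $x>x_1$, the function
\[
\tilde\psi(x,y)=\max_{y'}\Big\{\psi(x_1,y')-\frac{2(y-y')^2}{k(x-x_1)}\Big\}
\]
solves $\tilde\psi_x=\frac k8\tilde\psi_y^2$ almost everywhere, and $\tilde\psi_{yy}\ge-C$. Put
\[
\zeta=-\tfrac k8(\psi_y+\tilde\psi_y),\qquad m=\Big(|\psi-\tilde\psi|-C\int_{x_1}^x\rho^{-2-\beta}d\rho\Big)_+ .
\]
Then $m_x+\zeta m_y\le0$ and $\zeta_y\le C$, so $\frac d{dx}\int_0^Tm\,dy\le C\int_0^Tm\,dy$. Hence $m=0$, and $|\psi-\tilde\psi|\le Cx_1^{-1-\beta}$.

Let $Y(x,y)=x(\max\psi(x,\cdot)-\psi(x,y))$. This function is bounded, uniformly Lipschitz in $y$, and has minimum zero for each $x$. Since $\max\tilde\psi(x,\cdot)$ does not depend on $x$, we find for $\lambda\ge2$
\begin{equation}\label{Y}
Y(\lambda x,y)=\min_{y'}\Big\{\lambda Y(x,y')+\frac2k(y-y')^2\Big\}+O(\lambda^{-1}+\lambda x^{-\beta}).
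\end{equation}

\emph{Step 3. The limit.} Let $\eta=\beta/3$, let $X$ be large, and let $X\le X'\le2X$. Apply \eqref{Y} with $x=X^{1-\eta}$ to both $\lambda=X/x$ and $\lambda=X'/x$. The minimum is nondecreasing in $\lambda$, so
\[
Y(X',y)\ge Y(X,y)-CX^{-\eta}.
\]
Summing over dyadic intervals extends this to all $X'\ge X$. Thus $Y(x,\cdot)$ converges uniformly to a function $Y_\infty\ge0$. Let $\Sigma=\{Y_\infty=0\}$. Letting $x\to\infty$ and then $\lambda\to\infty$ in \eqref{Y} gives
\[
Y_\infty(y)=\tfrac2k\operatorname{dist}(y,\Sigma)^2 .
\]
By \eqref{HJ}, $Y_{yy}\le C$. So the one-sided derivatives $Y_y=-2xw+O(1/x)$ converge to $\frac4k(y-\pi(y))$ wherever $\pi(y)$ is unique. Since $u-w$ and $p-w$ are $O(x^{-1-\beta})$, the stated limits follow.

Finally, suppose that $g_*\not\equiv0$. Then $g_*\le-\delta_0<0$ on some interval $I$. Apply Lemma \ref{lem-persist} to $V$ and $I+nT$, and let $n\to\infty$. By the one-sided bound, the jump survives in the limit. So for all large $x$, the function $xw(x,\cdot)$ has an upward jump of size at least $c|I|$, while its derivative is at least $-K_0$. Its norm in $L^1(0,T)$ is therefore bounded away from zero, and $\Sigma\ne\R$.
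\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. Amadori, R. M. Colombo, Continuous dependence for $2\times2$ conservation laws with boundary, \emph{J. Differential Equations} 138 (1997), 229--266.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Bla} D. T. Blackstock, Connection between the Fay and Fubini solutions for plane sound waves of finite amplitude, \emph{J. Acoust. Soc. Am.} 39 (1966), 1019--1026.

\bibitem{Bre} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws}, Oxford University Press, 2000.

\bibitem{Daf} C. M. Dafermos, Large time behavior of periodic solutions of hyperbolic systems of conservation laws, \emph{J. Differential Equations} 121 (1995), 183--202.

\bibitem{Fay} R. D. Fay, Plane sound waves of finite amplitude, \emph{J. Acoust. Soc. Am.} 3 (1931), 222--241.

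\bibitem{GL} J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, \emph{Mem. Amer. Math. Soc.} 101 (1970).

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{LeF} P. G. LeFloch, Haar method, averaged matrix, wave cancellations, and $L^1$ stability for hyperbolic systems, arXiv:0812.2685.

\bibitem{Liu} T.-P. Liu, Initial-boundary value problems for gas dynamics, \emph{Arch. Rational Mech. Anal.} 64 (1977), 137--168.

\bibitem{LY} T.-P. Liu, T. Yang, $L_1$ stability for $2\times2$ systems of hyperbolic conservation laws, \emph{J. Amer. Math. Soc.} 12 (1999), 729--774.

\bibitem{Nis} T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, \emph{Proc. Japan Acad.} 44 (1968), 642--646.

\bibitem{NS} T. Nishida, J. Smoller, Mixed problems for nonlinear conservation laws, \emph{J. Differential Equations} 23 (1977), 244--269.

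\bibitem{Qu} P. Qu, Time-periodic solutions to quasilinear hyperbolic systems with time-periodic boundary conditions, \emph{J. Math. Pures Appl.} 139 (2020), 356--382.

\bibitem{QWYZ} P. Qu, J. Wang, H. Yu, X. Zhang, On the well-posedness of periodic strong transonic shocks in divergent nozzles, arXiv:2608.27852.

\bibitem{Tak} S. Takeno, Initial boundary value problems for isentropic gas dynamics, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 120 (1992), 1--23.

\bibitem{YI} T. Yano, Y. Inoue, Quasisteady streaming with rarefaction effect induced by asymmetric sawtooth-like plane waves, \emph{Phys. Fluids} 8 (1996), 2537--2551.

\bibitem{HY} H. Yuan, Time-periodic isentropic supersonic Euler flows in one-dimensional ducts driving by periodic boundary conditions, \emph{Acta Math. Sci.} 39 (2019), 403--412.

\bibitem{YY} Y. Yuan, Nonlinear effects of incoming time-periodic boundary conditions on shock waves for scalar conservation laws, arXiv:2510.26153.

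\bibitem{ZQY} X. Zhang, P. Qu, H. Yu, Time-periodic transonic shock solution in divergent nozzles, arXiv:2501.15212.

\end{thebibliography}

\end{document}
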